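\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\aff}{\mathfrak{aff}_{\bR}}
\newcommand{\db}{\bar\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
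\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\setlist{font=\upshape}

\begin{document}

\title{Splitting two-step solvable SKT algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Freibert--Swann classification of
  six-dimensional two-step solvable SKT Lie algebras. Apart from one
  nilpotent family, each such algebra splits over the largest complex
  subspace of its commutator ideal, and the action on this subspace is
  diagonal. The remaining SKT condition is then a linear equation with one
  complex parameter of solutions for each weight. This yields a single normal
  form for the Hermitian structures. It includes the case of a
  four-dimensional complex commutator ideal and one family that is absent
  from the original list.
\end{abstract}

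\subjclass[2020]{Primary: 53C55, Secondary: 22E25}

\maketitle
\tableofcontents

\section{Introduction}

A Hermitian manifold $(M,g,J)$ with fundamental form $\omega$ is called
\emph{strong K\"ahler with torsion} (SKT), or pluriclosed, when
$\partial\db\omega=0$. This says that the torsion three-form of the Bismut
connection~\cite{Bi} is closed. For left-invariant structures on Lie groups
the condition is algebraic, and it has been solved for six-dimensional
nilpotent algebras~\cite{FPS}, for four-dimensional solvable
algebras~\cite{MS} and for almost Abelian algebras~\cite{AL,FP}.

The two-step solvable case was taken up by Freibert and Swann. Their main
result \cite[Theorem~7.1]{FS1} classifies the six-dimensional SKT algebras
$\mfg$ whose commutator ideal $\mfg'$ is Abelian. One case is left there as a
system of matrix equations, which they solved in~\cite{FS2}. Their proof uses
the shear construction and proceeds according to the dimension and position of
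$\mfg'$. In each case the Jacobi, integrability and SKT equations are solved
component by component in a frame adapted to the metric.

More recently, Fusi and Gentili~\cite{FG} have shown that two-step solvable SKT
algebras of any dimension have a Levi-type decomposition compatible with $J$.
They pass to a quotient by $V=\mfg'\cap J\mfg'$, where the complex structure is
Abelian, and obtain a splitting from a spectral condition on one distinguished
element. Our splitting argument is close to theirs in spirit. The ideal split
off here is $V$ itself, rather than their $J$-solvable radical, and the
quotient may be nilpotent.

In this article we prove the six-dimensional classification by treating the
cases together. The orthogonal complement of $V$ is usually not a subalgebra,
which accounts for the complicated brackets in~\cite{FS1}. We show that, outside
one nilpotent family, $V$ has another complex complement that is a subalgebra.
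The orthogonal complement is a graph over it, and the SKT condition on this
graph is linear. No result of \cite{FS1,FS2,FG} is used. Beyond linear algebra,
we need only Nakayama's lemma and the normal forms for pencils of two-forms
on~$\bR^4$.

The classification is Theorem~\ref{th:main}. It contains
\cite[Theorem~7.1]{FS1} with some necessary corrections: a few formulae there
are misprinted, and one family of Hermitian structures has to be added. These
points are set out in \S\ref{sec:comparison}. All references to~\cite{FS1} are
to its arXiv version.

Section~\ref{sec:two-step} shows that $V$ is an ideal on which $\mfg$ acts
diagonally. Section~\ref{sec:real} deals with the case $V=0$, which also
provides the complements needed later. In Section~\ref{sec:not-real} we split
off $V$ and determine the metrics, arriving at the normal form of
Theorem~\ref{th:structure}. Section~\ref{sec:six} reads off the Lie algebras
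and the explicit brackets from this normal form.

\section{Two-step solvable Hermitian algebras}
\label{sec:two-step}

Let $(\mfg,g,J)$ be a Hermitian Lie algebra, so that $J$ is orthogonal and
\begin{equation}\label{eq:int}
  [Jx,Jy]=[x,y]+J[Jx,y]+J[x,Jy].
\end{equation}
Put $\omega=g(J\cdot,\cdot)$. The torsion three-form $c=-J^*d\omega$ is
\[
  c(x,y,z)=g([Jx,Jy],z)+g([Jy,Jz],x)+g([Jz,Jx],y),
\]
and the SKT condition is $dc=0$, or equivalently $\partial\db\omega=0$. It is
inherited by $J$-invariant subalgebras. We regard $\mfg$ as a complex vector
space with $ix=Jx$, so the $(1,0)$-forms are the complex-linear maps
$\mfg\to\bC$. \emph{Two-step solvable} means that $\mfg'$ is Abelian. We write
\[
  V=\mfg'\cap J\mfg',\qquad s=\dim_{\bC}V,
\]
and call $\mfg'$ \emph{totally real} if $V=0$.

The following lemma is a variant of the diagonalisation results of \cite{AL}
and \cite[Proposition~3.8]{FS1}.

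\begin{lemma}\label{le:diag}
  Let $(\mfg,g,J)$ be SKT and let $W$ be a complex Abelian ideal with
  $[\mfg',W]=0$. Assume one of
  \[
    \textup{(a)}\ [J\mfg',W]=0,\qquad
    \textup{(b)}\ \dim_{\bC}W=1,\qquad
    \textup{(c)}\ \mfg=\mfg'+J\mfg'.
  \]
  Then $\mfg$ acts complex-linearly on $W$, and $W$ has a unitary basis
  $(Y_j)$ with $[Z,Y_j]=\kappa_j(Z)Y_j$ for complex one-forms $\kappa_j$. The
  real part $\sigma$ of each \emph{weight} $\kappa_j$ satisfies
  \begin{equation}\label{eq:weight}
    \sigma(J[Z,JZ])=2\sigma(Z)^2+2\sigma(JZ)^2\qquad\text{for all }Z\in\mfg.
  \end{equation}
\end{lemma}

\begin{proof}
  The operators $D_x=\ad(x)|_W$ commute. Fix $Z$ and put $A=D_Z$, $B=D_{JZ}$
  and $C=D_{J[Z,JZ]}$. For $Y,Y'\in W$ we have
  $c(Y,Y',x)=g(D_{Jx}JY,Y')-g(D_{Jx}JY',Y)$. Therefore
  \begin{equation}\label{eq:Q}
    \begin{split}
      0&=dc(Y,JY,Z,JZ)\\
       &=-c(AY,JY,JZ)+c(AJY,Y,JZ)+c(BY,JY,Z)\\
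       &\qquad-c(BJY,Y,Z)-c(Y,JY,[Z,JZ])\\
       &=Q(Y)+Q(JY),
    \end{split}
  \end{equation}
  where
  \[
    Q(Y)=\sum_{D=A,B}\bigl(\abs{DY}^2+g(DJDY,JY)\bigr)-g(CY,Y).
  \]

  Write $D=D_++D_-$ for the complex-linear and antilinear parts.
  Equation~\eqref{eq:int} gives $B_-=JA_-$. In case~(c) this already proves
  complex-linearity, since $A=0$ for $Z\in\mfg'$. In general, the
  complex-linear part of $[A,B]=0$ reads $2A_-^2=[B_+,JA_+]$, so
  $\tr A_-^2=0$, and likewise for $B$. In case~(b), $A_-^2$ is a non-negative
  scalar that vanishes only if $A_-=0$, so we get $A_-=0$. In case~(a) we have
  $C=0$, and summing \eqref{eq:Q} over a unitary basis gives
  \[
    0=\sum_{D=A,B}\bigl(\abs{D}^2+\tr D_+^2-\tr D_-^2\bigr)
     =\sum_{D=A,B}\bigl(\tfrac12\abs{D_++D_+^T}^2+\abs{D_-}^2\bigr),
  \]
  so again $A_-=0$.

  Thus all $D_x$ are complex-linear, and \eqref{eq:Q} says that $Q=0$. Choose a
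  unitary basis $(Y_j)$ in which they are all upper triangular, with diagonal
  entries $\kappa_j(x)$, and put $\sigma_j=\Re\kappa_j$. Then
  \[
    0=Q(Y_j)=\sum_{D=A,B}\,\sum_{k<j}\abs{D_{kj}}^2
    +2\sigma_j(Z)^2+2\sigma_j(JZ)^2-\sigma_j(J[Z,JZ]).
  \]
  As the $D_x$ commute, $\kappa_j$ is also the weight of some common
  eigenvector. For that vector the same formula holds without the double sum,
  which is \eqref{eq:weight}. Hence the double sum vanishes too.
\end{proof}

\begin{proposition}\label{pr:ideal}
  In a six-dimensional two-step solvable SKT algebra, $V$ is an ideal and the
  conclusions of Lemma~\ref{le:diag} hold for $W=V$.
\end{proposition}

\begin{proof}
  For $X\in\mfg'$ and $Y\in V$, equation~\eqref{eq:int} gives
  $[JX,JY]=J[JX,Y]$. So $V$ is an ideal of $\mfm=\mfg'+J\mfg'$. If $\mfm=\mfg$
  we apply (c), and if $V=\mfg'$ we apply (a). Otherwise, unless $V=0$, we have
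  $s=1$ and $\mfg'=V\oplus\bR X$. By (b) it suffices to show that $V$ is an
  ideal.

  Let $\ad(JX)$ act as $z\in\bC$ on $V$ and as $a\in\bR$ on $\mfg'/V$.
  Lemma~\ref{le:diag}(b), applied to $V\subset\mfm$ with $Z=X$, gives
  $-a\Re z=2(\Re z)^2$. So either $z\ne a$ or $z=a=0$. As in
  \cite[Lemma~7.4]{FS1}, consider $P=\ad(JX)|_{\mfg'}-a$, which commutes with
  the action of $\mfg$ on $\mfg'$. If $z\neq a$, then $V$ is the image of $P$.
  If $z=a=0$ and $P\ne0$, then $V$ is the kernel of $P$. In both cases $V$ is
  an ideal. Finally, if $z=a=0$ and $P=0$, then $\mfm$ is Abelian. By
  Lemma~\ref{le:diag}(a), $\mfg$ acts complex-linearly on $\mfm$, so it
  preserves $J\mfg'$ as well as $\mfg'$, and hence $V$.
\end{proof}

\section{Commutator ideal totally real}
\label{sec:real}

Let $(\mfq,g,J)$ be a two-step solvable Hermitian algebra with $\mfq'$ totally
real. By \eqref{eq:int}, $[Jx,Jy]-[x,y]$ lies in $\mfq'\cap J\mfq'=0$, so $J$ is
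\emph{Abelian}. Thus $[\cdot,\cdot]=\sum_k\theta_k e_k$, where $(e_k)$ is an
orthonormal basis of $\mfq'$ and the $\theta_k=-de_k^\flat$ are linearly
independent real $(1,1)$-forms. Since $c=\sum_k\theta_k\wedge e_k^\flat$, the
SKT condition becomes
\begin{equation}\label{eq:abelian}
  \sum_k\theta_k\wedge\theta_k=0,
\end{equation}
cf.\ \cite[Proposition~5.1]{FS1} and \cite[Proposition~2.2]{FTV}.

The product $X\cdot X'=[JX,X']$ on $\mfq'$ is commutative because $J$ is
Abelian. Its multiplication operators commute, so it is also associative.

\begin{lemma}[cf.\ {\cite[Proposition~4.3]{FS1}}]\label{le:unit}
  If $\mfq=\mfq'\oplus J\mfq'$, then there is an $E\in\mfq'$ with $[JE,X]=X$
  for all $X\in\mfq'$.
\end{lemma}

\begin{proof}
  Nakayama's lemma \cite[Corollary~2.5]{AM} says that if $IM=M$, for an ideal
  $I$ of a commutative ring and a finitely generated module $M$, then
  $(1-E)M=0$ for some $E\in I$. Here $\mfq'=[J\mfq',\mfq']=\mfq'\cdot\mfq'$, so
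  we may take $I=M=\mfq'$ in the ring $\bR1\oplus\mfq'$.
\end{proof}

\begin{definition}
  A \emph{standard algebra} is a direct sum of copies of the following Lie
  algebras with complex structure:
  \begin{itemize}
  \item the Abelian algebra $\bC$;
  \item $\aff$, with basis $X,JX$ and bracket $[JX,X]=X$;
  \item $\mfk=\mfh_3\oplus\bR$, with basis $Z,JZ,X,JX$ and bracket $[JZ,Z]=X$.
  \end{itemize}
  Each summand $\aff$ defines a \emph{root}, the real one-form $\lambda$ with
  $[x,X]=\lambda(x)X$. A Hermitian metric is \emph{adapted} if the vectors $X$
  of different summands are orthogonal.
\end{definition}

\begin{proposition}\label{pr:real}
  If $\dim\mfq\le6$, then $(\mfq,g,J)$ is SKT if and only if it is a standard
  algebra with an adapted metric.
\end{proposition}

\begin{proof}
  For a standard algebra with an adapted metric, take the $e_k$ to be multiples
  of the vectors $X$. Each $\theta_k$ is then decomposable, so
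  \eqref{eq:abelian} holds. Conversely, assume \eqref{eq:abelian}. We adapt
  ideas from \cite[Lemmas 5.3 and~5.8]{FS1}.

  If $\dim\mfq'=3$, take $E$ as in Lemma~\ref{le:unit}. Evaluating
  \eqref{eq:abelian} on $(JX,X',JE,X'')$ gives
  $g(X\cdot X',X'')=g(X\cdot X'',X')$. The multiplication operators are thus
  self-adjoint and have a common orthonormal eigenbasis $(e_k)$. For $j\ne k$
  we get $e_j\cdot e_k\in\bR e_j\cap\bR e_k=0$, and $e_k\cdot e_k\neq0$ because
  there is a unit. So $\mfq=3\aff$ and the metric is adapted.

  Now let $\dim\mfq'\le2$. We claim that $(e_k)$ can be chosen so that each
  $\theta_k\wedge\theta_k=0$. This needs proof only when $\dim\mfq'=2$. View
  $\theta_1,\theta_2$ as Hermitian $3\times3$ matrices $H_1,H_2$, padding with
  zeros if necessary. The coefficients of $\theta_k\wedge\theta_k$ are the
  $2\times2$ minors of $H_k$, so \eqref{eq:abelian} says
  $\adj H_1=-\adj H_2$. Taking determinants gives
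  $(\det H_1)^2=-(\det H_2)^2$, so both matrices are singular. If their
  adjugates vanish, the claim holds. If not, they have the same kernel, namely
  the image of the adjugates. Then $\theta_1,\theta_2$ are forms on $\bC^2$,
  whose squares are multiples of one volume form. Rotating $(e_1,e_2)$ through
  a right angle reverses the sign of $\theta_1\wedge\theta_1$. At some
  intermediate angle it vanishes, and so does $\theta_2\wedge\theta_2$.

  After changing signs of the $e_k$, we therefore have
  $[JZ,Z]=\sum_k\abs{\alpha^k(Z)}^2e_k$ for independent $(1,0)$-forms
  $\alpha^k$. Their common kernel is the centre $\mfz$. Choose $Z_k$ with
  $\alpha^j(Z_k)=\delta_{jk}$. For $j\ne k$, the Jacobi identity for
  $(JZ_k,Z_k,x)$ with $x\in\bC Z_j$ gives $[e_k,x]=0$, so
  $e_k\in\bC Z_k\oplus\mfz$. If $e_k\notin\mfz$, then $\bC e_k$ is an ideal
  isomorphic to $\aff$. If $e_k\in\mfz$, then $\bC Z_k\oplus\bC e_k$ is an
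  ideal isomorphic to $\mfk$. The $e_k$ are independent over $\bC$, as $\mfq'$
  is totally real. Hence the sum of these ideals is direct, and it has a complex
  complement in $\mfz$.
\end{proof}

\begin{lemma}\label{le:roots}
  On a standard algebra $\mfq$, a real one-form $\sigma$ that vanishes on
  $\mfq'$ and satisfies \eqref{eq:weight} is either $0$ or $-\lambda/2$ for a
  root $\lambda$.
\end{lemma}

\begin{proof}
  By \eqref{eq:weight}, $\sigma$ vanishes on the centre. It then vanishes on
  each summand $\mfk$, where $J[Z,JZ]$ is central. On a summand $\aff$, taking
  $Z=X$ gives $\sigma(JX)\in\{0,-\frac12\}$. If the value $-\frac12$ occurred
  for two summands, then $Z=X_1+X_2$ would give $1=2$.
\end{proof}

\section{Commutator ideal not totally real}
\label{sec:not-real}

Let $(\mfg,g,J)$ be a six-dimensional two-step solvable SKT algebra with
$s\in\{1,2\}$, and take $Y_j$ and $\kappa_j$ from Proposition~\ref{pr:ideal}.
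The quotient $\mfq=\mfg/V$ has complex dimension at most two, and its commutator
ideal $\mfg'/V$ is totally real. We identify forms on $\mfq$ with their
pull-backs to $\mfg$; in particular, the $\kappa_j$ are closed forms on $\mfq$.

Let $\varphi^j$ be the $(1,0)$-forms that are dual to the $Y_j$ and vanish on
$V^\perp$. Then $d\varphi^j+\kappa_j\wedge\varphi^j$ is a two-form on $\mfq$
without $(0,2)$-part, and
\[
  g=g_{\mfq}+\sum_j\abs{\varphi^j}^2
\]
for a Hermitian metric $g_{\mfq}$ on $\mfq$, with fundamental form
$\omega_{\mfq}$.

\begin{lemma}\label{le:quotient}
  If $\dim\mfq=4$ and $\dim\mfq'=1$, then $\mfq$ is $\aff\oplus\bC$ or $\mfk$.
  In all cases, either $\mfq$ is Abelian, or $\mfq=\mfk$, or $\mfq'\ne0$ and
  $\ad(JE)$ is the identity on $\mfq'$ for some $E\in\mfq'$.
\end{lemma}

\begin{proof}
  For a bracket $\theta e$, the Jacobi identity reads
  $e\hook(\theta\wedge\theta)=0$. In dimension four this is
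  \eqref{eq:abelian}, so Proposition~\ref{pr:real} applies. In the other
  non-Abelian cases $\mfq=\mfq'\oplus J\mfq'$, and Lemma~\ref{le:unit} applies.
\end{proof}

Put $\tau=\tr\ad_{\mfq}$. For $x\in\mfq^{1,0}$, the map $\ad(x)$ vanishes on
$\mfq^{1,0}$, so its trace on the quotient $\mfq_{\bC}/\mfq^{1,0}$ is $\tau(x)$.
When $\dim_{\bC}\mfq=2$, this gives
\begin{equation}\label{eq:trace}
  \partial\Xi=-\tau^{1,0}\wedge\Xi\qquad\text{for }\Xi\in\Lambda^{0,2}\mfq^*.
\end{equation}

\subsection{A zero weight}

\begin{lemma}\label{le:zero}
  If some $\kappa_j$ is zero, then $s=1$ and $\mfq$ is Abelian.
\end{lemma}

\begin{proof}
  Say $\kappa_1=0$. If $s=2$, then $\bC Y_1$ is central in the four-dimensional
  algebra $\mfg/\bC Y_2$. The commutator ideal of this algebra then has
  dimension at most one, although it contains $\bC Y_1$. So $s=1$.

  Write $\varphi=\varphi^1$ and $d\varphi=\eta=\mu+\nu$, with $\mu$ of type
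  $(2,0)$ and $\nu$ of type $(1,1)$. The space $d\mfg^*$ is spanned by
  $\Re\eta$, $\Im\eta$ and $d\mfq^*$. It consists of closed two-forms on
  $\mfq$, and
  \begin{equation}\label{eq:count}
    \dim d\mfg^*=\dim\mfg'=2+\dim\mfq'.
  \end{equation}
  From $\omega=\omega_{\mfq}+\frac i2\varphi\wedge\bar\varphi$ we get
  \begin{equation}\label{eq:central}
    \partial\db\omega=\partial\db\omega_{\mfq}
    +\tfrac i2\bigl(\partial\nu\wedge\bar\varphi+\varphi\wedge\partial\bar\mu
    +\nu\wedge\bar\nu-\mu\wedge\bar\mu\bigr).
  \end{equation}
  In particular, $\partial\bar\mu=0$.

  Suppose that $\mfq$ is not nilpotent. Then $\tau(JE)\ne0$, so $\mu=0$ by
  \eqref{eq:trace}, and $d\mfg^*$ consists of closed $(1,1)$-forms. If
  $\dim\mfq'=2$, then \eqref{eq:count} shows that every $(1,1)$-form on $\mfq$
  is closed. But $\db(\alpha\wedge\bar\gamma)=d\alpha\wedge\bar\gamma$ for all
  $(1,0)$-forms $\alpha,\gamma$, so $\mfq$ would be Abelian. If $\dim\mfq'=1$,
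  then $\mfq=\aff\oplus\bC$ has a coframe with $d\alpha^1=0$ and
  $d\alpha^2=\alpha^2\wedge\bar\alpha^2$. Its closed $(1,1)$-forms are spanned
  by $\alpha^1\wedge\bar\alpha^1$ and $\alpha^2\wedge\bar\alpha^2$, which
  contradicts \eqref{eq:count}.

  Suppose that $\mfq=\mfk$, with a coframe satisfying $d\alpha^1=0$ and
  $d\alpha^2=\alpha^1\wedge\bar\alpha^1$. Write $\mu=m\,\alpha^1\wedge\alpha^2$
  and $\nu=\sum n_{jk}\,\alpha^j\wedge\bar\alpha^k$. The $(1,2)$-part of
  $d\eta=0$ gives $n_{22}=0$. Every Hermitian metric on $\mfk$ is adapted, so
  $\partial\db\omega_{\mfq}=0$, and \eqref{eq:central} yields
  \[
    0=\nu\wedge\bar\nu-\mu\wedge\bar\mu
    =-\bigl(\abs{m}^2+\abs{n_{12}}^2+\abs{n_{21}}^2\bigr)\,
    \alpha^1\wedge\alpha^2\wedge\bar\alpha^1\wedge\bar\alpha^2.
  \]
  Thus $\eta$ is a multiple of $d\alpha^2$, again contradicting
  \eqref{eq:count}.
\end{proof}

\subsection{Non-zero weights}

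The splitting comes from Cartan's formula $L_\xi=\iota_\xi d+d\iota_\xi$, as in
the usual vanishing arguments for Lie algebra cohomology. Taking $\xi$ of type
$(0,1)$ makes it compatible with $J$.

\begin{proposition}\label{pr:split}
  If $\kappa_j\ne0$, then there is a $(1,0)$-form $\beta_j$ on $\mfq$ such that
  $\psi^j=\varphi^j+\beta_j$ satisfies $d\psi^j=-\kappa_j\wedge\psi^j$.
\end{proposition}

\begin{proof}
  We drop the index $j$ and put $\sigma=\Re\kappa$. If $\kappa$ were
  complex-linear, it would vanish on $J\mfq'$. Then \eqref{eq:weight} would give
  $\sigma=0$ and so $\kappa=0$. Hence $\kappa(\xi)\ne0$ for a dense set of
  $\xi\in\mfq^{0,1}$.

  We choose such a $\xi$ for which $\kappa(\xi)$ is neither an eigenvalue of
  $\ad(\xi)$ on $\mfq_{\bC}$ nor a sum of two eigenvalues. If $\mfq$ is
  nilpotent, this is automatic. Otherwise take $\xi$ close to $JE-iE$. The
  eigenvalues of $\ad(\xi)$ are then either exactly $0$ or close to $1$. On the
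  other hand, $\kappa(\xi)$ is non-zero, and its real part is close to
  $\sigma(JE)$, which is $0$ or $-\frac12$ by \eqref{eq:weight} with $Z=E$.

  Lift $\xi$ to $\mfg^{0,1}$ and put $T=L_\xi+\kappa(\xi)$. By our choice, $T$
  is invertible on complex one-forms and two-forms on $\mfq$. For any
  $(1,0)$-form $\alpha$ on $\mfg$ we have
  $T\alpha=\xi\hook(d\alpha+\kappa\wedge\alpha)$, which is again of type
  $(1,0)$. So $T$ preserves $\Lambda^{1,0}\mfq^*$, and $T\varphi$ lies in this
  space. Hence there is a $\beta\in\Lambda^{1,0}\mfq^*$ such that
  $\psi=\varphi+\beta$ has $T\psi=0$.

  Now $\eta=d\psi+\kappa\wedge\psi$ is a two-form on $\mfq$ with
  $\xi\hook\eta=T\psi=0$ and $d\eta=-\kappa\wedge\eta$. Thus
  $L_\xi\eta=\xi\hook d\eta=-\kappa(\xi)\eta$. This says $T\eta=0$, so $\eta=0$.
\end{proof}

Together with Section~\ref{sec:real}, this leads to the normal form.

\begin{theorem}\label{th:structure}
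  A six-dimensional Hermitian Lie algebra is two-step solvable and SKT if and
  only if it is isomorphic to one of the following.
  \begin{enumerate}[(I)]
  \item A semidirect product $\mfq\ltimes\bC^s$ with $s\in\{0,1,2\}$, where
    $\mfq$ is a standard algebra of complex dimension $3-s$. The action on
    $\bC^s$ is diagonal, with non-zero weights $\kappa_j$ that vanish on
    $\mfq'$, and each $\Re\kappa_j$ is $0$ or $-\lambda/2$ for a root
    $\lambda$. If $\psi^j$ are the coordinates on $\bC^s$, the metric is
    \begin{equation}\label{eq:metric}
      g=g_{\mfq}+\sum_j\abs{\psi^j-\beta_j}^2,\qquad
      \beta_j=t_j(\bar\kappa_j\circ J+i\bar\kappa_j),
    \end{equation}
    where $t_j\in\bC$ and $g_{\mfq}$ is a Hermitian metric on $\mfq$ such that
    $g_0=g_{\mfq}+\sum_j\abs{\beta_j}^2$ is adapted.
  \item A nilpotent algebra with a unitary coframe satisfying
    $d\varphi^1=d\varphi^2=0$ and $d\varphi^3=\mu+\nu$. Here $\mu$ and $\nu$
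    are forms of types $(2,0)$ and $(1,1)$ in $\varphi^1,\varphi^2$ and their
    conjugates, $\mu\wedge\bar\mu=\nu\wedge\bar\nu$, and the real and imaginary
    parts of $d\varphi^3$ are linearly independent.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The case $V=0$ is Proposition~\ref{pr:real}. If a weight is zero, then
  Lemma~\ref{le:zero} and \eqref{eq:central} give~(II), and \eqref{eq:central}
  also shows that the algebras in (II) are SKT.

  If all weights are non-zero, then by Proposition~\ref{pr:split} the common
  kernel of the $\psi^j$ is a $J$-invariant subalgebra complementary to $V$. We
  identify it with $\mfq$. It is SKT for the restricted metric $g_0$, so it is
  standard and $g_0$ is adapted. Lemma~\ref{le:roots} gives the real parts of
  the weights.

  It remains to consider data as in (I), but with arbitrary $(1,0)$-forms
  $\beta_j$, and to show that $g$ is SKT exactly when each $\beta_j$ is as in
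  \eqref{eq:metric}. That condition means $\bar\beta_j\in\bC\kappa_j^{0,1}$.
  With $\omega_0$ the fundamental form of $g_0$, we have
  \[
    \omega=\omega_0+\tfrac i2\sum_j\bigl(\psi^j\wedge\bar\psi^j
    -\psi^j\wedge\bar\beta_j-\beta_j\wedge\bar\psi^j\bigr).
  \]
  Since $d\psi^j=-\kappa_j\wedge\psi^j$, the operator $\partial\db$ preserves
  the degree in each $\psi^j$ and $\bar\psi^j$. So the terms can be treated
  separately, and we drop the index $j$.

  First, $\partial\db\omega_0=0$ by Proposition~\ref{pr:real}. Next, with
  $\rho=-2\Re\kappa$, we have
  $d(\psi\wedge\bar\psi)=\rho\wedge\psi\wedge\bar\psi$, and so
  \[
    \partial\db(\psi\wedge\bar\psi)
    =(\partial\rho^{0,1}+\rho^{1,0}\wedge\rho^{0,1})\wedge\psi\wedge\bar\psi.
  \]
  This vanishes, because $\rho$ is zero or a root $\lambda$, and every
  $(0,1)$-form $\gamma$ on the corresponding summand $\aff$ has
  $d\gamma=-\lambda\wedge\gamma$.

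  Finally, $\db\bar\beta=0$ as $J$ is Abelian on $\mfq$, so
  $\db(\psi\wedge\bar\beta)=\psi\wedge\kappa^{0,1}\wedge\bar\beta$. Note that
  $\kappa^{0,1}\ne0$, as in the proof of Proposition~\ref{pr:split}. If
  $\dim_{\bC}\mfq=1$, then this expression vanishes and
  $\bar\beta\in\bC\kappa^{0,1}$ automatically. If $\dim_{\bC}\mfq=2$, then
  \eqref{eq:trace} gives
  \[
    \partial\db(\psi\wedge\bar\beta)
    =\psi\wedge(\tau+\kappa)^{1,0}\wedge\kappa^{0,1}\wedge\bar\beta.
  \]
  Here $(\tau+\kappa)^{1,0}\ne0$. Indeed, on a summand $\aff$ the form
  $\tau+\kappa$ vanishes on $X$, while its real part on $JX$ is $1$ or
  $\frac12$. If there is no such summand, then $\tau+\kappa=\kappa$ is imaginary
  and non-zero. So the SKT condition is $\kappa^{0,1}\wedge\bar\beta=0$, as
  required.
\end{proof}

\section{Six-dimensional two-step solvable SKT Lie algebras}
\label{sec:six}

We now write Theorem~\ref{th:structure} in the form of the classification
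in~\cite{FS1}. The names of the Lie algebras are explained in the appendix. In
parts (iv) and~(v), brackets with $V=\bC Y$ are complex-linear in $Y$, and
brackets not determined by those listed are zero.

\begin{theorem}\label{th:main}
  Let $(\mfg,g,J)$ be a six-dimensional two-step solvable SKT Lie algebra. Then
  one of the following holds.
  \begin{enumerate}[(i),leftmargin=2.2em]
  \item $\mfg'$ is totally real or two-dimensional, and $\mfg$ is isomorphic to
    one of
    \begin{gather*}
      \bR^6,\quad \aff\oplus\bR^4,\quad 2\aff\oplus\bR^2,\quad 3\aff,\quad
      \mfh_3\oplus\bR^3,\quad \aff\oplus\mfh_3\oplus\bR,\\
      \mfr'_{3,0}\oplus\bR^3,\quad 2\mfh_3,\quad (0,0,0,0,12,14+23),\quad
      (0,0,0,0,13+42,14+23).
    \end{gather*}
  \item $\dim\mfg'=5$, and $\mfg$ is isomorphic to one of
    \[
      \mfg_{6,1}^{-\frac12,-\frac12,-\frac12,-\frac12},\qquad
      \mfg_{6,8}^{a,-\frac a2,-\frac a2,b},\qquad \mfg_{6,11}^{a,b,b',\delta},
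    \]
    with $a\delta\ne0$ and $b,b'\in\{0,-a/2\}$.
  \item $\mfg'$ is four-dimensional and complex, and $\mfg$ acts on it by
    commuting skew-Hermitian maps. Moreover, $\mfg\cong2\mfr'_{3,0}$ or
    $\mfg\cong\mfg_{5,17}^{0,0,\delta}\oplus\bR$ with $\delta\ne0$.
  \item $\mfg'$ is four-dimensional and not complex. It has an orthonormal
    basis $Y,JY,X_1,X_2$ with $[JX_1,Y]=zY$, $[JX_2,Y]=wY$ and
    \begin{align*}
      [JX_1,X_1]&=aX_1+h_{11}Y,& h_{11}&=t\bar z(z-a),\\
      [JX_1,X_2]&=aX_2+h_{12}Y,& h_{12}&=t\bar w(z-a),\\
      [JX_2,X_1]&=aX_2+h_{21}Y,& h_{21}&=t(w\bar z-a\bar w),\\
      [JX_2,X_2]&=b_1X_1+b_2X_2+h_{22}Y,&
      h_{22}&=t(\abs{w}^2-b_1\bar z-b_2\bar w),\\
      [JX_1,JX_2]&=i(h_{12}-h_{21})Y.
    \end{align*}
    Here $a>0$, $b_1\in\bR$, $b_2\ge0$, $t\in\bC$ and
    $(z,w)\in\bC^2\setminus\{0\}$. Either $\Re z=\Re w=0$, or $\Re z=-a/2$ and
    $2(\Re w)^2+b_2\Re w=ab_1/2$. In addition,
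    \begin{equation}\label{eq:scalar}
      2a(a-b_1)+\abs{h_{12}-h_{21}}^2+\abs{h_{12}}^2+\abs{h_{21}}^2
      -2\Re(h_{11}\bar h_{22})=0.
    \end{equation}
  \item $\mfg'$ is three-dimensional and not totally real. There is an
    orthonormal basis $Y,JY,X,JX,Z,JZ$ of $\mfg$, whose first three vectors
    span $\mfg'$, with $[JX,Y]=zY$, $[Z,Y]=z_1Y$, $[JZ,Y]=z_2Y$ and
    \begin{align*}
      [JX,X]&=aX+t\bar z(z-a)Y,\\
      [Z,X]&=b_1X+t\bar z(z_1-b_1)Y,\\
      [JZ,X]&=b_2X+t\bar z(z_2-b_2)Y,\\
      [Z,JX]&=-b_2X+t\bigl(\bar z(iz_1+b_2)-zp\bigr)Y,\\
      [JZ,JX]&=b_1X+t\bigl(\bar z(iz_2-b_1)-izp\bigr)Y,\\
      [Z,JZ]&=-hX+t\bigl(h\bar z-\abs{p}^2\bigr)Y,
    \end{align*}
    where $p=\bar z_2+i\bar z_1$ and $t\in\bC$. The real numbers $a\ge0$,
    $b_1$, $b_2$, $h$ satisfy $ah=b_1^2+b_2^2$ and $(a,h)\ne(0,0)$. The vector
    $(z,z_1,z_2)\in\bC^3$ is non-zero, with real part $0$ or
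    $-\frac12(a,b_1,b_2)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We go through the algebras of Theorem~\ref{th:structure}.

  \emph{Type \textup{(II)}.} The Lie algebra is determined by the plane in
  $\Lambda^2(\bR^4)^*$ spanned by the real and imaginary parts of
  $\eta=\mu+\nu$. Up to $\mathrm{GL}(4,\bR)$ there are four such planes, see
  \cite{Sa} and \cite[\S3]{FPS}:
  \[
    \langle12,34\rangle,\quad\langle12,14+23\rangle,\quad
    \langle13+42,14+23\rangle,\quad\langle12,13\rangle.
  \]
  The first three give the last three algebras in (i). On the fourth, the wedge
  product vanishes. Then $0=\eta\wedge\bar\eta=2\mu\wedge\bar\mu$, so the plane
  would consist of $(1,1)$-forms. This is impossible, as the wedge product on
  real $(1,1)$-forms has Lorentzian signature.

  \emph{Type \textup{(I)} with $s=0$.} The six-dimensional standard algebras
  are the first six in~(i).

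  \emph{Type \textup{(I)} with $s=2$.} If $\mfq=\bC$, then both weights are
  imaginary. This gives (iii), the two algebras corresponding to weights that
  are independent or dependent over~$\bR$. If $\mfq=\aff$, then
  $\mfg=\bR JX\ltimes\mfg'$. The action of $JX$ is semisimple, with eigenvalues
  $1,z_1,\bar z_1,z_2,\bar z_2$, where $z_j\neq0$ and
  $\Re z_j\in\{0,-\frac12\}$. After rescaling we get the three entries of (ii),
  according to whether two, one or none of the $z_j$ are real.

  \emph{Type \textup{(I)} with $s=1$.} If $\mfq=\bC^2$, then $\kappa$ is
  imaginary and $\mfg\cong\mfr'_{3,0}\oplus\bR^3$. In the other cases we use the
  complex-linear isometry $x\mapsto\hat x=x+\beta(x)Y$ from $(\mfq,g_{\mfq})$ to
  $V^\perp$. It satisfies
  \begin{equation}\label{eq:graph}
    [\hat x,\hat y]=\widehat{[x,y]}
    +\bigl(\kappa(x)\beta(y)-\kappa(y)\beta(x)-\beta([x,y])\bigr)Y.
  \end{equation}
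  The basis vectors in (iv) and (v) are images under this map, with the hats
  omitted.

  Let $\mfq$ be $\aff\oplus\bC$ or $\mfk$. Choose a $g_{\mfq}$-orthonormal basis
  $X,JX,Z,JZ$ with $X\in\mfq'$. The bracket of $\mfq$ is $\theta X$ for a
  non-zero $(1,1)$-form $\theta$, so it is given by the $X$-components in (v).
  The relation $\theta\wedge\theta=0$ reads $ah=b_1^2+b_2^2$, and the sign of
  $X$ can be chosen to make $a\ge0$. Let $z,z_1,z_2$ be the values of $\kappa$
  on $JX,Z,JZ$. A root, if there is one, takes the values $a,b_1,b_2$ on these
  vectors. Now $\beta(X)=t\bar z$ and $\beta(Z)=tp$, and \eqref{eq:graph}
  gives~(v).

  Let $\mfq=2\aff$. Choose a $g_{\mfq}$-orthonormal basis $X_1,X_2$ of $\mfq'$
  with $X_1=aE$, $a>0$, and write $X_2\cdot X_2=b_1X_1+b_2X_2$. The sign of
  $X_2$ can be chosen to make $b_2\geq0$. Put $z=\kappa(JX_1)$ and
  $w=\kappa(JX_2)$. Then $\beta(X_1)=t\bar z$ and $\beta(X_2)=t\bar w$, and
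  \eqref{eq:graph} gives the brackets in (iv). Both roots take the value $1$ on
  $JE$, and \eqref{eq:weight} for $X_2$ reads
  $b_1\Re z+b_2\Re w=-2(\Re w)^2$. This gives the conditions on the real parts.

  Finally, \eqref{eq:abelian} for $g_0=g_{\mfq}+\abs{\beta}^2$ says that
  $g_0(X_1\cdot X_1,X_2\cdot X_2)=g_0(X_1\cdot X_2,X_1\cdot X_2)$, that is,
  \[
    a-b_1+\abs{t}^2\bigl(a\abs{w}^2-b_1\abs{z}^2-b_2\Re(\bar zw)\bigr)=0.
  \]
  The left-hand side of \eqref{eq:scalar} equals $2a$ times this expression plus
  \[
    \abs{t}^2\bigl(4\Im(z\bar w)^2-2a\Re(w^2\bar z)-4\abs{z}^2(\Re w)^2\bigr).
  \]
  The extra term vanishes when $z$ and $w$ are imaginary, and also when
  $\Re z=-a/2$.
\end{proof}

\subsection{Comparison with the original normal forms}
\label{sec:comparison}

The alternatives in \cite[Theorem~7.1]{FS1} are as follows: $\mfg$ is one of the
ten algebras in (i); or it is one of the almost Abelian algebras of their
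Corollary~4.8; or $(\mfg,g,J)$ belongs to a family in their Theorem 4.10
or~7.5; or $\mfg'$ is four-dimensional and complex, and the actions $A_1,A_2$ of
a unit vector $X\perp\mfg'$ and of $JX$ satisfy
\begin{gather*}
  [A_1,A_2]=0,\qquad (A_2)_-=J(A_1)_-,\\
  \sum_{k=1}^2\bigl(JA_k^TA_k+A_k^TA_kJ+A_kJA_k+A_k^TJA_k^T\bigr)=0.
\end{gather*}
Commuting skew-Hermitian maps satisfy these equations, so (iii) gives the last
alternative, together with its solution from~\cite{FS2}. The algebras in (ii)
are the first seven entries of their Corollary~4.8.

Part (iv) gives the families of \cite[Theorem~4.10]{FS1}, with
$h(X_j,X_k)=h_{jk}Y$. Their first and third cases arise for $z\ne0$, by
expressing $t$ in terms of $h_{11}$. Their second case arises for $z=0$, by
expressing $t$ in terms of $h_{12}$. Two misprints have to be corrected. The
last term of their version of \eqref{eq:scalar} has $h(X_1,X_2)$ in place of
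$h(X_2,X_2)$. Also, in their Definition~4.1 the bracket $[JX_1,JX_2]$ has the
opposite sign to the one forced by~\eqref{eq:int}.

Part (v) gives the families of \cite[Theorem~7.5]{FS1}. For $z\ne0$, replace $t$
by $u=t\bar z(z-a)$ and rotate $Y$ to make $u\ge0$. If
$(z,z_1,z_2)=i(c,c_1,c_2)$ is imaginary, we obtain their second family. Here the
$Y$-components of $[Z,X]$ and $[JZ,X]$ are $u(b_j-ic_j)/(a-ic)$ for $j=1,2$;
these are the values in their Lemma~7.4, which are misprinted in their theorem.
If $\Re z=-a/2\ne0$, then rotating $Z$ to make $b_1=0$ gives their third family.
For $z=0$, the numbers $z_1,z_2$ are imaginary, and the only $Y$-component in
the displayed brackets is the arbitrary one in $[Z,JZ]$. If also $a=0$, then
rotating $Z$ to make $z_1=0$ gives their first family.

\begin{remark}
  The remaining case of (v), namely $z=0$ and $a>0$, has to be added to
  \cite[Theorems 7.1 and~7.5]{FS1}. It includes the K\"ahler product of $\aff$
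  with the flat algebra $\mfr'_{3,0}\oplus\bR$. This product is not almost
  Abelian and has $[J\mfg',V]=0$, so it is in none of the three families of
  their Theorem~7.5. The case is lost in their proof where $c_1=c_2=0$ is
  deduced from an equation that also holds for $u=0$. The list of underlying Lie
  algebras is not affected, since $\aff\oplus\mfr'_{3,0}\oplus\bR$ also occurs in
  their second family.
\end{remark}

\appendix

\section{Notation for particular Lie algebras}

We write $\mfh_3$ for the three-dimensional Heisenberg algebra. A tuple such as
$(0,0,0,0,12,14+23)$ lists the differentials of a basis $e^1,\dots,e^6$ of
$\mfg^*$, with $jk$ standing for $e^j\wedge e^k$. The other named algebras have
the form $\bR\ltimes\bR^n$, where a generator of $\bR$ acts semisimply with the
eigenvalues in Table~\ref{tab:names}. The names agree with those in~\cite{FS1}.

\begin{table}[h]
  \centering
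  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{lll}
    \toprule
    algebra & dimension & eigenvalues\\
    \midrule
    $\aff$ & $2$ & $1$\\
    $\mfr'_{3,0}$ & $3$ & $\pm i$\\
    $\mfg_{5,17}^{0,0,\delta}$ & $5$ & $\pm i,\ \pm i\delta$\\
    $\mfg_{6,1}^{\alpha,\beta,\gamma,\delta}$ & $6$ &
      $1,\ \alpha,\ \beta,\ \gamma,\ \delta$\\
    $\mfg_{6,8}^{\alpha,\beta,\gamma,\delta}$ & $6$ &
      $\alpha,\ \beta,\ \gamma,\ \delta\pm i$\\
    $\mfg_{6,11}^{\alpha,\beta,\gamma,\delta}$ & $6$ &
      $\alpha,\ \beta\pm i,\ \gamma\pm i\delta$\\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{The almost Abelian algebras named in the text}
  \label{tab:names}
\end{table}

\begin{thebibliography}{FTV}

\bibitem[AL]{AL} R.~M. Arroyo and R.~A. Lafuente, \emph{The long-time behavior
  of the homogeneous pluriclosed flow}, Proc. Lond. Math. Soc. (3) \textbf{119}
  (2019), 266--289.

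\bibitem[AM]{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to
  commutative algebra}, Addison-Wesley, 1969.

\bibitem[Bi]{Bi} J.-M. Bismut, \emph{A local index theorem for non-K\"ahler
  manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem[FP]{FP} A.~Fino and F.~Paradiso, \emph{Generalized K\"ahler almost
  abelian Lie groups}, arXiv:2008.00458.

\bibitem[FPS]{FPS} A.~Fino, M.~Parton and S.~Salamon, \emph{Families of strong
  KT structures in six dimensions}, Comment. Math. Helv. \textbf{79} (2004),
  317--340.

\bibitem[FTV]{FTV} A.~Fino, N.~Tardini and L.~Vezzoni, \emph{Pluriclosed and
  Strominger K\"ahler-like metrics compatible with abelian complex structures},
  arXiv:2102.01920.

\bibitem[FS1]{FS1} M.~Freibert and A.~Swann, \emph{Two-step solvable SKT
  shears}, Math. Z. \textbf{299} (2021), 1703--1739; arXiv:2011.04331.

\bibitem[FS2]{FS2} M.~Freibert and A.~Swann, \emph{Compatibility of balanced and
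  SKT metrics on two-step solvable Lie groups}, Transform. Groups \textbf{30}
  (2025), 235--265.

\bibitem[FG]{FG} E.~Fusi and G.~Gentili, \emph{A Levi-type decomposition on
  two-step solvable Lie algebras with a complex structure}, arXiv:2606.13553.

\bibitem[MS]{MS} T.~B. Madsen and A.~Swann, \emph{Invariant strong KT geometry
  on four-dimensional solvable Lie groups}, J. Lie Theory \textbf{21} (2011),
  55--70.

\bibitem[Sa]{Sa} S.~Salamon, \emph{Complex structures on nilpotent Lie
  algebras}, J. Pure Appl. Algebra \textbf{157} (2001), 311--333.

\end{thebibliography}

\end{document}
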